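# A Complete Acceleration Technique for Affine Integer Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop acceleration describes $n$ iterations of a loop by a single quantifier-free formula. The acceleration calculus of Frohn and Fuhs is correct, but its failure says nothing about whether such a formula exists. We add a technique that checks the guard only in the first $m$ and the last $m$ iterations, and we prove that it makes the calculus complete for affine integer loops with conjunctive guards. It succeeds whenever there is an exact formula that is linear in the program variables, however its coefficients depend on $n$. Moreover, its applicability is decidable and $m$ is computable, with no restriction on the dimension or the eigenvalues. For homogeneous loops, completeness extends to all formulas definable with real exponentiation.

## 1 Introduction

Many analyses of integer programs replace a loop by a formula that relates the initial state, the number of iterations, and the final state. If this formula is exact, then it can be used both to find errors and to prove safety. Frohn and Fuhs [FF22] introduced a calculus that assembles such formulas from the results of several acceleration techniques. Their main theorem states that every successful derivation is sound, and that it is exact if all of its steps are. Their calculus is still the basis for handling guards in recent work [FG26].

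However, this theorem comes without a converse. If no derivation exists, then it is unclear whether a technique is missing or the loop has no exact formula of the desired kind.

In this paper, we prove a converse for loops with affine updates and conjunctions of linear inequations as guards. One additional technique suffices to find an exact formula whenever there is one that is linear in the program variables. This class includes all formulas that the monotonicity-based techniques of [FF22] produce for such loops. We also give an algorithm that either applies the new technique or establishes that no such formula exists.

For homogeneous loops, we show that polynomials and real exponentials in the program variables do not help either. For loops with constant terms they can help, so here the linearity hypothesis cannot be dropped.

After the preliminaries in Section 2, we recall the calculus in Section 3. Section 4 presents the new technique and our main theorem. Its proof takes two steps: Section 5 analyzes the linear parts of the guard, and Section 6 deals with constants and integrality. In Section 7, we turn to non-linear formulas. Section 8 discusses related work, and Section 9 concludes.

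## 2 Preliminaries

An *affine loop* $\mathcal T=\langle\varphi,a\rangle$ has the form
$$\textbf{while}\ \bigwedge_{j\in J} g_j(x)>0\ \textbf{do}\ x\leftarrow a(x).$$
Here $x$ ranges over $\mathbb Z^d$, the set $J$ is finite, and $a(x)=Ax+b$ and the $g_j$ are affine with integer coefficients. Over $\mathbb Z$, this also covers weak inequations and equations.

Let $h_j$ be the linear part of $g_j$. The *homogeneous part* of $\mathcal T$ is the loop with guard $\bigwedge_j h_j(x)>0$ and update $x\leftarrow Ax$. A loop is *homogeneous* if it equals its homogeneous part.

We write
$$u_j^x(k):=g_j(a^k(x)).$$
Iteration $k$ is *good* for $x$ if $u^x_j(k)>0$ for all $j$, and *bad* otherwise. Intervals such as $[0,n)$ are intervals of integers. Thus $x\to^n_{\mathcal T}x'$ holds iff $x'=a^n(x)$ and all iterations in $[0,n)$ are good for $x$.

A formula $\psi(x,n,x')$ is *equivalent* to $\mathcal T$ if $\psi\iff x\to^n_{\mathcal T}x'$ for all $x,x'\in\mathbb Z^d$ and $n>0$. As in [FF22], $a^n$ is expressed by a closed form, which is affine in $x$.

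**Definition 1 (State-Linear and Tame Formulas).** A formula $\psi(x,n,x')$ is *state-linear* if it is a Boolean combination of inequations that are affine in $x$ and $x'$, where the coefficients are arbitrary real-valued functions of $n$.

It is *tame* if there are a first-order formula $\Psi$ over $(\mathbb R,+,\cdot,<,\exp)$ and a function $p:\mathbb N\to\mathbb R^q$ such that $\psi\iff\Psi(x,x',p(n))$ for all $x,x'\in\mathbb Z^d$ and $n>0$.

So state-linear formulas may contain $n^2x_1$, $(-1)^nx_2$, or $n!$, and they are tame. Tame formulas may also use products, quotients, and powers with positive bases that involve the program variables. Rounding and quantification over integers are not available.

Besides elementary convexity, Perron's theorem, and decidability of real closed fields, we use the following results.

- **Gordan's theorem.** For finitely many rational linear forms, either some integer vector makes all of them positive, or some non-trivial combination with non-negative rational coefficients is zero.
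- **Doignon's theorem** [Doi73]. If finitely many convex subsets of $\mathbb R^d$ have no common integer point, then at most $2^d$ of them already have none.
- **The Skolem–Mahler–Lech theorem** (see [EPSW03]). A non-zero real linear recurrence sequence has finitely many zeros if its characteristic roots are non-zero and no quotient of two distinct ones is a root of unity.
- **O-minimality of $(\mathbb R,+,\cdot,<,\exp)$** [Wil96, vdD98]. Definable subsets of $\mathbb R$ are finite unions of points and intervals. Definable sets with empty interior are nowhere dense. The members of a definable family have a bounded number of connected components.

## 3 Existing Acceleration Techniques

The calculus of [FF22] processes the guard piece by piece. Let $\check\varphi$ be the part that has been processed, and let $\chi$ be the next part. A *conditional acceleration technique* maps $(\langle\chi,a\rangle,\check\varphi)$ to a formula $\psi$. It is *exact* if, for all $n>0$,
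$$x\to^n_{\langle\check\varphi,a\rangle}x'\land\psi\implies x\to^n_{\langle\chi,a\rangle}x'
\qquad\text{and}\qquad
x\to^n_{\langle\chi\land\check\varphi,a\rangle}x'\implies\psi .$$
By the correctness theorem of [FF22], processing the whole guard with exact techniques yields a formula that is equivalent to the loop.

The calculus comes with techniques based on monotonic increase, monotonic decrease, eventual increase, eventual decrease, and metering functions. For affine loops and linear metering functions, all of them produce state-linear formulas. But they miss simple cases.

**Example 1.** Consider the loop
$$\textbf{while}\ x_1>0\ \textbf{do}\ (x_1,x_2)\leftarrow(x_2,\,3x_2-x_1).$$
The prerequisites of the four monotonicity-based techniques are:

| Technique | Prerequisite | Violated by |
|---|---|---|
| monotonic increase | $x_1>0\Rightarrow x_2>0$ | $(1,0)$ |
| monotonic decrease | $x_2>0\Rightarrow x_1>0$ | $(0,1)$ |
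| eventual increase | $x_1\le x_2\Rightarrow x_2\le 3x_2-x_1$ | $(-1,-1)$ |
| eventual decrease | $x_1\ge x_2\Rightarrow x_2\ge 3x_2-x_1$ | $(1,1)$ |

Nevertheless, it suffices to check the first and the last iteration. The values $u(k)$ of $x_1$ satisfy $3u(k)=u(k-1)+u(k+1)$. At an interior minimum, this gives $3u(k)\ge 2u(k)$. So a non-positive interior minimum forces $u(k)=u(k\pm1)=0$, and hence $u=0$.

## 4 Acceleration via Windows

We generalize Example 1 by checking several iterations at both ends of a run.

**Definition 2 (Width).** Let $1\le m\le n$. The pair $(x,n)$ is an *$m$-gap* if the *windows* $[0,m)$ and $[n-m,n)$ contain only good iterations for $x$, but some iteration between them is bad. A loop *has width $m$* if there is no $m$-gap. It has *finite width* if it has width $m$ for some $m$.

A loop of width $m$ also has every larger width.

**Theorem 1 (Conditional Acceleration via Windows).** If $\langle\chi\land\check\varphi,a\rangle$ has width $m$, then the following conditional acceleration technique is exact:
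$$(\langle\chi,a\rangle,\check\varphi)\ \mapsto\ x'=a^n(x)\land\bigwedge_{i=0}^{m-1}\Big(n\le i\ \lor\ \big(\chi(a^i(x))\land\chi(a^{n-1-i}(x))\big)\Big).$$

*Proof.* The formula only requires $\chi$ in iterations from $[0,n)$. This gives the second implication of Section 3. For $n\le m$, it requires $\chi$ in all of them. For $n>m$, the formula and $x\to^n_{\langle\check\varphi,a\rangle}x'$ imply $\chi\land\check\varphi$ in both windows, and hence throughout $[0,n)$. This gives the first implication. ∎

The technique need not apply, and the obstruction may depend on the constants in the guard.

**Example 2.** Change the guard of Example 1 to $x_1>1$. The update is a bijection of $\mathbb Z^2$, and on the orbit of $(1,1)$ the variable $x_1$ takes the values
$$\ldots,13,5,2,1,1,2,5,13,\ldots$$
So two bad iterations can be surrounded by arbitrarily many good ones.

**Definition 3 (Isolated Failures).** A loop has *isolated failures* if there is a $D\in\mathbb N$ with the following property. For arbitrarily large $N$, there is an $x\in\mathbb Z^d$ whose bad iterations in $[0,2N+D]$ form a non-empty subset of $[N,N+D]$.

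Our main theorem shows that this is the only obstruction, and that it defeats every state-linear formula.

**Theorem 2 (Completeness).** For every affine loop $\mathcal T$, the following are equivalent:

1. Some state-linear formula is equivalent to $\mathcal T$.
2. $\mathcal T$ has no isolated failures.
3. $\mathcal T$ has finite width.

These properties are decidable. If they hold, then a width is computable, and the calculus accelerates $\mathcal T$ exactly by one step with Theorem 1.

Theorem 1 with $\chi=\varphi$ and $\check\varphi=\top$ proves (3) ⇒ (1). For (1) ⇒ (2), call $T\subseteq[0,n)$ a *test set* for $n$ if every $x\in\mathbb Z^d$ with a bad iteration in $[0,n)$ has one in $T$.

**Lemma 1 (Test Sets).**

(a) If $\mathcal T$ has isolated failures, then the minimal size of a test set for $n$ is unbounded as $n$ varies.

(b) If a state-linear formula with $B$ inequations is equivalent to $\mathcal T$, then every $n$ has a test set of size at most $2^d3^B$.

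*Proof.* (a) Take $D,N,x$ as in Definition 3, and let $n=N+D+1$. For $0\le i\le N$, the bad iterations of $a^i(x)$ in $[0,n)$ form a non-empty subset of $[N-i,N-i+D]$. A test set meets each of these $N+1$ intervals. So it has at least $(N+1)/(D+1)$ elements.

(b) Fix $n$ and substitute $a^n(x)$ for $x'$. The signs of the resulting $B$ affine functions partition $\mathbb R^d$ into at most $3^B$ convex cells, and the formula is constant on each cell.

Consider a cell where it is false. This cell and the convex sets $\{x\in\mathbb R^d\mid\varphi(a^k(x))\}$ for $k\in[0,n)$ have no common integer point. By Doignon's theorem, there are at most $2^d$ iterations such that every integer point of the cell has a bad iteration among them. Collecting these iterations for all such cells yields a test set. ∎

The remaining claims of Theorem 2 follow from the next theorem, which we prove in Sections 5 and 6.

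**Theorem 3 (Dichotomy).** There is an algorithm that, given an affine loop, either returns a width of the loop or correctly reports that it has isolated failures.

## 5 Analyzing the Linear Parts of the Guard

We call $A$ *non-degenerate* if it is invertible and no quotient of two distinct numbers from $\operatorname{spec}(A)\cup\{1\}$ is a root of unity. For such $A$, the *instances* of the guard are the linear forms
$$h_{j,k}(x):=h_j(A^kx)\qquad(j\in J,\ k\in\mathbb Z),$$
and $j$ is the *index* of $h_{j,k}$.

A loop is *normal* if $d\geq1$, the matrix $A$ is non-degenerate, all $h_j$ are non-zero, and the instances span the space of all linear forms. Throughout this section, the loop is normal. Section 6.1 shows that this case suffices.

### 5.1 Dominant Terms

The sequences $k\mapsto h_{j,k}(x)$ and $u_j^x$ are now defined on all of $\mathbb Z$. They satisfy the recurrence with characteristic polynomial $(X-1)\det(XI-A)$. So each of them is determined by any $d+1$ consecutive values and has the form
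$$u(k)=\sum_{\lambda,e}\gamma_{\lambda,e}\,k^e\lambda^k .$$

If $u\neq0$, then its *order* is the lexicographically largest pair $(|\lambda|,e)$ with $\gamma_{\lambda,e}\ne0$. The non-zero terms that attain the order are *dominant*.

We call $u$ *weakly positive at $+\infty$* if $u=0$ or some dominant term has $\lambda>0$ and $\gamma_{\lambda,e}>0$. It is *strongly positive at $+\infty$* if, in addition, there is no other dominant term. The notions at $-\infty$ refer to $k\mapsto u(-k)$. We need the following facts.

- **(S1)** If the same block of $d+1$ consecutive values occurs twice, then $u$ is constant. Indeed, $u$ is then periodic, and the only characteristic root that is a root of unity is $1$. In particular, an integer sequence that is bounded on a half-line is constant.
- **(S2)** If $u$ has infinitely many zeros, then $u=0$, by the Skolem–Mahler–Lech theorem.
- **(S3)** If $u\ne0$ is strongly positive at $+\infty$, then it is eventually positive. If $u$ is eventually non-negative, then it is weakly positive at $+\infty$.

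For the last claim, let $(\rho,e)$ be the order of $u$ and let $|z|=1$. The Cesàro means of $z^{-k}u(k)/(k^e\rho^k)$ tend to $\gamma_{\rho z,e}$. Hence $|\gamma_{\rho z,e}|\le\gamma_{\rho,e}$ for all such $z$.

### 5.2 Remote Inequations

In Example 1, we expressed one instance by its two neighbors. We now look for such relations in general. A *conic combination* is a finite linear combination with non-negative coefficients. We write $f\succeq f'$ if $f-f'$ is a conic combination of instances.

**Definition 4 (Pointed, Remote).** The loop is *pointed* if no non-trivial conic combination of instances is zero. The form $h_j$ is *remote* if, for every $N$, it is a conic combination of instances $h_{i,k}$ with $|k|\ge N$. The loop is *regular* if it is pointed and all $h_j$ are remote.

**Lemma 2.** A pointed loop that is not regular has isolated failures.

*Proof.* Call an instance *parallel* to $h_j$ if it is a positive multiple of $h_j$. Each $j\in J$ has at least one of the following types:

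- (I) Infinitely many pairs $(i,k)$ yield instances parallel to $h_j$.
- (II) $h_j$ is a conic combination of instances that are not parallel to it.
- (III) Neither (I) nor (II) holds.

First assume that no $j$ has type (III). Choose $M$ such that the combinations for type (II) only use instances with $|k|\le M$.

Fix $N$ and consider the cone generated by all instances with $|k|\le N+M$. It is finitely generated and contains no line, so it is generated by the instances on its extreme rays. An instance with $|k|<N$ whose index has type (II) is not on an extreme ray. An instance whose index has type (I) is a positive multiple of an instance with $|k|\ge N$. So every $h_j$ is a conic combination of instances with $|k|\geq N$, and the loop is regular.

Hence some $j$ has type (III). Choose $D$ such that all instances parallel to $h_j$ have $|k|\le D$. Apply Gordan's theorem to $-h_j$ and the non-parallel instances with $|k|\le N+D$. A vanishing combination would contradict pointedness or type (III). So some integer vector $v$ makes all these forms positive.

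Let $x$ be a large positive multiple of $A^{-N-D}v$ with integer entries. Then the constants in the guard and the update do not affect the relevant signs. So the bad iterations of $x$ in $[0,2N+2D]$ form a non-empty subset of $[N,N+2D]$. ∎

**Lemma 3 (Relations).** Let the loop be regular. For each $j\in J$, there is a set $S(j)\subseteq J$ containing $j$ with the following properties. Here $W_j$ is the span of all instances with index in $S(j)$.

(a) For every instance, $h_j\succeq\varepsilon h_{i,k}$ holds for some $\varepsilon>0$ iff $i\in S(j)$. In particular, $i\in S(j)$ implies $S(i)\subseteq S(j)$.

(b) A conic combination of instances that lies in $W_j$ only uses indices from $S(j)$.

(c) There are rationals $c_{jil}\ge0$, almost all zero, such that $c_{jil}>0$ for all $i\in S(j)$ and $|l|\le d$, and
$$h_j=\sum_{i\in S(j)}\sum_{l\in\mathbb Z}c_{jil}\,h_{i,l}.\tag{1}$$

*Proof.* Let $Z$ be the set of pairs $(i,k)$ with $h_j\succeq\varepsilon h_{i,k}$ for some $\varepsilon>0$, and let $W$ be the span of the corresponding instances. Every $f\in W$ satisfies $th_j\succeq f$ for large $t$. So a conic combination of instances that lies in $W$ only uses pairs from $Z$. In particular, $(i,k)\in Z$ iff $h_{i,k}\in W$.

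Let $S(j)$ consist of those $i$ with $(i,k)\in Z$ for infinitely many $k$, and let $i\in S(j)$. If $x$ annihilates $W$, then $k\mapsto h_{i,k}(x)$ is zero by (S2). Hence all $h_{i,k}$ lie in $W$, that is, $W_j\subseteq W$.

Conversely, let $(i,k)\in Z$. By remoteness, $h_{i,k}$ is a conic combination of instances $h_{i',k'}$ with arbitrarily large $|k'|$. All these pairs lie in $Z$, and only finitely many pairs in $Z$ have an index outside $S(j)$. So $h_{i,k}\in W_j$.

Thus $W=W_j$. This space is invariant under composition with $A^{\pm1}$, so $Z=S(j)\times\mathbb Z$. This proves (a), (b), and $j\in S(j)$.

By averaging, $h_j\succeq\varepsilon\sum_{i\in S(j),|l|\le d}h_{i,l}$ for some $\varepsilon>0$. By (b), the difference only uses indices from $S(j)$. The coefficients can be chosen rational, since all forms are rational. ∎

We put $c_{jil}:=0$ for $i\notin S(j)$ and $p_{ji}(X):=\sum_lc_{jil}X^l$. Let $\ell\geq d$ be such that $c_{jil}=0$ whenever $|l|>\ell$. By (1), there are rational constants $\delta_j$ such that
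$$u_j^x(k)=\sum_{i,l}c_{jil}\,u_i^x(k+l)+\delta_j\qquad\text{for all }x\text{ and }k.\tag{2}$$
The next two lemmas collect what we need to know about such relations.

**Lemma 4 (Maximum Principle).** Let the loop be regular, let $K\subseteq J$, and let $I$ be a finite interval. Assume that the functions $v_j:I\to\mathbb R$ for $j\in K$ satisfy
$$v_j(k)\ge\sum_{i\in K}\sum_lc_{jil}\,v_i(k+l)\qquad\text{whenever }[k-\ell,k+\ell]\subseteq I.\tag{3}$$
If all $v_j$ are non-negative on the first $\ell$ and the last $\ell$ points of $I$, then they are non-negative on $I$. The same holds with "positive" in place of "non-negative".

*Proof.* Consider a non-negative solution of (3) that is positive on the $2\ell$ outer points. If it vanished at some $(j,k)$, then it would vanish at $(j,k-1)$, since $c_{j,j,-1}>0$. Repeating this step leads to an outer point. So such a solution is positive on $I$.

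By Gordan's theorem, there is a $y$ with $h_{i,k}(y)>0$ for all $i\in J$ and $k\in I$. By (1), the functions $y_j(k):=h_{j,k}(y)$ satisfy (3). Let $\theta\ge0$ be minimal such that all $v_j+\theta y_j$ are non-negative on $I$. If $\theta>0$, then they are positive on $I$ by the first paragraph, which contradicts minimality. So $\theta=0$. The claim for positive values now follows from the first paragraph. ∎

**Lemma 5 (No Oscillation).** Let the loop be regular and let $j\in J$. For $i\in S(j)$, let $u_i$ be sequences as in Section 5.1 that are weakly positive at $+\infty$ and satisfy (2) with some constants in place of the $\delta_i$. If these constants are zero or $u_j$ is unbounded at $+\infty$, then $u_j$ is strongly positive at $+\infty$. The same holds at $-\infty$.

*Proof.* Assume $u_j\ne0$, and let $(\rho,e)$ be the largest order among the $u_i$. If $u_j$ is unbounded, then $(\rho,e)>(1,0)$. So in both cases the constants do not contribute to terms of this order.

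For $|\mu|=\rho$, let $\gamma_i(\mu)$ be the coefficient of $k^e\mu^k$ in $u_i$. Comparing coefficients in (2) gives
$$\gamma_i(\mu)=\sum_{i'}p_{ii'}(\mu)\,\gamma_{i'}(\mu)\qquad(i\in S(j)).$$
Put $\alpha_i:=\gamma_i(\rho)$. By weak positivity, $\alpha_i\geq0$, and $\alpha_i=0$ implies $\gamma_i(\mu)=0$ for all $\mu$. So some $\alpha_i$ is positive. As $p_{ji}(\rho)>0$ for all $i\in S(j)$, we get $\alpha_j>0$.

Now let $\mu\ne\rho$. Among the indices with $\alpha_i>0$, choose $i$ such that $\theta:=|\gamma_i(\mu)|/\alpha_i$ is maximal. Since $p_{ii}$ has two consecutive positive coefficients, we have $|p_{ii}(\mu)|<p_{ii}(\rho)$. If $\theta>0$, then
$$\theta\alpha_i=|\gamma_i(\mu)|\le\theta\sum_{i'}|p_{ii'}(\mu)|\,\alpha_{i'}<\theta\sum_{i'}p_{ii'}(\rho)\,\alpha_{i'}=\theta\alpha_i,$$
which is absurd. Hence $\gamma_j(\mu)=0$ for all $\mu\neq\rho$.

For $-\infty$, reverse the sequences and replace $X$ by $X^{-1}$. ∎

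### 5.3 Deciding Regularity

For $S\subseteq J$, let $U(S)$ be the set of all $x\in\mathbb R^d$ such that the sequences $k\mapsto h_{i,k}(x)$ with $i\in S$ are weakly positive at both ends. Let $O(S)\subseteq U(S)$ be the subspace where all these sequences are zero. We say that $S$ *supports* $j$ if $j\in S$ and $h_j$ is positive on $U(S)\setminus O(S)$.

**Lemma 6 (Deciding Regularity).**

(a) The loop is not pointed iff $U(S)=O(S)$ for some non-empty $S$.

(b) A pointed loop is regular iff every $j$ is supported by some set. In this case, $S(j)$ is the largest set that supports $j$.

Hence pointedness and regularity are decidable. For regular loops, the sets $S(j)$ and relations (1) are computable.

*Proof.* Let $C_N(S)$ be the cone generated by the $h_{i,k}$ with $i\in S$ and $|k|\ge N$. Its span contains all instances with index in $S$, and its annihilator is $O(S)$. By (S3), every $x$ on which $C_N(S)$ is non-negative lies in $U(S)$. Applying the separation theorem within the span of $C_N(S)$ yields:

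$(*)$ A form in this span that is positive on $U(S)\setminus O(S)$ lies in the relative interior of $C_N(S)$, and thus in $C_N(S)$.

(a) If $U(S)=O(S)$ and $i\in S$, then $(*)$ applies to $-h_i$. So the loop is not pointed.

Conversely, let $S$ be the set of indices used by a vanishing non-trivial conic combination, and let $x\in U(S)$. Let $y$ be the component of $x$ in the sum of the generalized eigenspaces for positive eigenvalues. The sequence $h_{i,k}(y)$ consists of the terms of $h_{i,k}(x)$ with $\lambda>0$. So for $i\in S$, either both sequences are zero or $h_{i,k}(y)$ is eventually positive. Evaluating the combination at $A^ky$ for large $k$ excludes the second case. Thus $x\in O(S)$.

(b) If $S$ supports $j$, then $h_j$ is in the relative interior of every $C_N(S)$ by $(*)$. So $h_j$ is remote, and for each $i\in S$ we have $h_j\succeq\varepsilon h_i$ for some $\varepsilon>0$. For regular loops, this implies $S\subseteq S(j)$.

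It remains to show that $S(j)$ supports $j$ if the loop is regular. Let $x\in U(S(j))$. By Lemma 5 and (S3), we have $h_{i,k}(x)\ge0$ for all $i\in S(j)$ and all large $|k|$. By remoteness and Lemma 3(b), this holds for all $k$. So (1) gives $h_j(x)\ge0$. Equality forces $h_{i,l}(x)=0$ for all $i\in S(j)$ and $|l|\le d$, and hence $x\in O(S(j))$.

The coefficients $\gamma_{\lambda,e}$ are linear forms in $x$ with computable algebraic coefficients. So the conditions in (a) and (b) are first-order sentences over the real algebraic numbers. Relations (1) can be found by linear programming for increasing values of $\ell$. ∎

## 6 Deciding Finite Width over the Integers

We now prove Theorem 3. To *settle* a loop means to compute a width or to establish isolated failures.

### 6.1 Reduction to Regular Loops

Let $E\subseteq\mathbb Q^d$ be an affine subspace with $a(E)\subseteq E$. If $E$ contains an integer point, then $E\cap\mathbb Z^d$ has a computable affine parametrization by $\mathbb Z^{\dim E}$. This turns the restriction of $\mathcal T$ into an affine loop $\mathcal T|_E$, whose eigenvalues are eigenvalues of $A$. If $\mathcal T|_E$ has isolated failures, then so does $\mathcal T$. Subspaces without integer points can be ignored.

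**Making $A$ invertible.** Let $E:=a^d(\mathbb Q^d)$. The update is invertible on $E$, and every run enters $E$ within $d$ steps. If $\mathcal T|_E$ has width $m$, then $\mathcal T$ has width $m+d$. So it suffices to settle $\mathcal T|_E$.

**Making $A$ non-degenerate.** Let $L$ be a common multiple of the orders of all roots of unity that are quotients of numbers from $\operatorname{spec}(A)\cup\{1\}$. Then $A^L$ is non-degenerate. Consider the loop with update $a^L$ and guard $\bigwedge_{l<L}\varphi(a^l(x))$, whose iterations are blocks of $L$ iterations of $\mathcal T$.

If this loop has width $m$, then $\mathcal T$ has width $(m+1)L$, since every window of that length contains $m$ consecutive complete blocks. If it has isolated failures with constant $D$, then so does $\mathcal T$, with constant $(D+1)L-1$.

**Induction.** We settle loops with non-degenerate matrices by lexicographic induction on $(d,|J|)$. If $d=0$ or $J=\emptyset$, then the loop has width $1$. If some $h_j$ is zero, then the corresponding inequation can be dropped, or it is unsatisfiable and the loop has width $1$.

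If the instances have a common kernel $Y\ne0$, then $Y$ is rational and $A$-invariant. The loop induces a loop on the lattice $\mathbb Z^d/(Y\cap\mathbb Z^d)$ of smaller rank. Its matrix is non-degenerate, and it has the same sequences $u_j^x$.

So we may assume that the loop is normal, and Lemma 6 applies.

**Loops that are not pointed.** By search and shifting, we find a relation $\sum_{i}\sum_{l=0}^{q}c_{il}h_{i,l}=0$ with rational $c_{il}\ge0$ and $c_{jl_0}=1$ for some $j$ and $l_0$. Then $\sum c_{il}u_i^x(k+l)$ is a constant $\delta$ that is independent of $x$ and $k$. If all iterations in $[0,m)$ are good for $x$, then
$$1\le u_j^x(k+l_0)\le\delta\qquad\text{for }0\le k<m-q.$$
For a computable $m$, the pigeonhole principle and (S1) show that $u_j^x$ is then constant. So $x$ lies in one of the sets
$$E_c:=\{x\in\mathbb Q^d\mid g_j(a^k(x))=c\text{ for }0\le k\le d\}\qquad(c\in\mathbb Z,\ 1\le c\le\delta).$$
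These sets are invariant under $a$. As $h_j\ne0$, they are empty or proper affine subspaces. We settle the restrictions to them by induction. If one of them has isolated failures, then so does $\mathcal T$. Otherwise, the maximum of $m$ and their widths is a width of $\mathcal T$.

Pointed loops that are not regular are settled by Lemma 2. So from now on, the loop is regular.

### 6.2 Removing Dependent Inequations

Let $K:=\{j\in J\mid S(j)=J\}$. For each $j\notin K$, let $\mathcal T_j$ be the loop that keeps only the inequations with index in $S(j)$. We settle these loops by induction.

Assume that some $\mathcal T_j$ has isolated failures, and let $D,N,x$ be as in Definition 3. Consider the instances $h_{i,k}$ with $i\notin S(j)$ and $0\le k\le2N+D$. By Lemma 3(b), no non-trivial conic combination of them vanishes on $O(S(j))$. So by Gordan's theorem, some integer vector $v\in O(S(j))$ makes all of them positive.

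Adding a large multiple of $v$ to $x$ leaves the sequences with index in $S(j)$ unchanged and makes all others positive on $[0,2N+D]$. Hence $\mathcal T$ has isolated failures.

Otherwise, let $m_0$ be a common width of the $\mathcal T_j$. Since $j\in S(j)$, every $m$-gap $(x,n)$ with $m\ge m_0$ satisfies
$$u_i^x(k)>0\qquad\text{for all }i\notin K\text{ and }k\in[0,n).\tag{4}$$
If $K=\emptyset$, then $m_0$ is a width. So assume $K\ne\emptyset$.

For $M,D\in\mathbb N$, let $F(M,D)$ be the set of all $z\in\mathbb Z^d$ such that

- $u_i^z(l)\ge-D$ for all $i\in J$ and $|l|\le\ell$, and
- $u_j^z(0)\le M$ for some $j\in K$.

This set is finite and computable. Indeed, for $j\in K$, relation (2) has positive coefficients for all $i\in J$ and $|l|\le d$. So it bounds these values $u_i^z(l)$ from above. As the corresponding instances span all linear forms, this yields a computable bound on $z$.

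### 6.3 Bounding the Depth of Gaps

A gap may be long, and the values within it may be very negative. The next lemma shows that we can restrict ourselves to gaps where the values stay above a fixed bound.

**Lemma 7 (Bounded Depth).** One can compute $D$ and $m_1\ge m_0$ such that the following holds for all $m\ge m_1$. If there is an $m$-gap, then there is an $m$-gap $(x,n)$ with $u_i^x(k)\ge-D$ for all $i\in J$ and $k\in[0,n)$.

*Proof.* By linear programming, we decide whether there is a vector $r\ne0$ with $Ar=r$ and $h_i(r)\ge0$ for all $i\in J$.

*Case 1: Such a vector exists.* We choose $r$ with integer entries. As the instances span all forms, some $h_i(r)$ is positive. By (1), $h_j(r)>0$ for all $j\in K$. Moreover,
$$u_i^{x+tr}(k)=u_i^x(k)+t\,h_i(r).$$

Let $(x,n)$ be an $m$-gap with $m\ge m_0$. For $t\in\mathbb N$, both windows remain good for $x+tr$. For large $t$, all of $[0,n)$ is good by (4). Take the largest $t$ such that $(x+tr,n)$ is an $m$-gap. Then $u_i^{x+tr}(k)\ge1-h_i(r)$ on $[0,n)$. So $D:=\max_ih_i(r)$ and $m_1:=m_0$ suffice.

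*Case 2: No such vector exists.* Let $\sigma$ be the spectral radius of the positive matrix $P:=(p_{ji}(1))_{j,i\in K}$. We first arrange $\sigma\ne1$.

Consider the polyhedral cone generated by the $h_i$ and all forms $f\circ A-f$. By the case assumption, its dual cone is $\{0\}$, so it contains every form. Hence, for a fixed $j\in K$, there are rationals $c_i\ge0$ and a rational form $f$ with
$$h_j+\sum_ic_ih_i+f\circ A-f=0.$$
Write $f$ as a linear combination of the $h_{i,l}$ with $0\le l<d$. Add a small positive rational multiple of the displayed expression to the right-hand side of (1) for $j$.

Only coefficients with $0\le l\le d$ change, and they stay positive. The part $f\circ A-f$ does not affect $P$. So $P_{jj}$ increases and no entry of $P$ decreases. Thus $\sigma$ increases strictly, and we may assume $\sigma\ne1$. We update the $\delta_j$ and the sets $F(M,D)$ accordingly.

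By Perron's theorem, there is a rational vector $w$ such that $Pw-w$ is positive, where $w$ is positive if $\sigma>1$ and negative if $\sigma<1$. We scale $w$ such that $(Pw-w)_j+\delta_j\ge0$ for all $j\in K$.

Let $(x,n)$ be an $m$-gap with $m\ge\max(m_0,\ell)$. By (2) and (4), the functions $v_j:=u_j^x-w_j$ for $j\in K$ satisfy (3) on $[0,n)$.

If $\sigma<1$, then the $v_j$ are positive on both windows. Lemma 4 gives $u_j^x\ge w_j$ on $[0,n)$. Together with (4), this proves the claim.

If $\sigma>1$, then we show that there is no $m$-gap for large $m$. Choose $M\in\mathbb N$ with $M\ge\max_jw_j$. The states $a^k(x)$ within one window are pairwise distinct. Otherwise, as $a$ is injective, the whole orbit would be periodic and consist of good states.

Let $k$ lie in a window, at distance at least $\ell$ from its ends. If $v_j(k)<0$ for some $j\in K$, then $a^k(x)\in F(M,0)$. So each window has at most $|F(M,0)|$ such iterations. For a computable $m_1$ and all $m\ge m_1$, each window therefore contains $\ell$ consecutive iterations where all $v_j$ are non-negative.

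By Lemma 4, we have $u_j^x\ge w_j>0$ between these two stretches. Together with (4), this contradicts the existence of a bad iteration. ∎

### 6.4 Inspecting the Remaining States

Let $m\ge\max(m_1,\ell)$, and assume that there is an $m$-gap. Take one as in Lemma 7, and let $z$ be its state in a bad iteration. By (4), we have $z\in F(0,D)$. Since $z$ lies between the two windows, it satisfies the following decidable condition:

$(\dagger_m)$ For all $|k|\le m$ and $i\in J$, we have $a^k(z)\in\mathbb Z^d$ and $u_i^z(k)\ge-D$. Moreover, no $u_i^z$ is a non-positive constant.

We call $z\in F(0,D)$ *persistent* if

1. $a^k(z)\in\mathbb Z^d$ for all $k\in\mathbb Z$, and
2. every $u_i^z$ is non-zero and strongly positive at both ends.

**Lemma 8 (Persistent States).** Let $z\in F(0,D)$.

(a) It is decidable whether $z$ is persistent.

(b) If $z$ is persistent, then $\mathcal T$ has isolated failures.

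(c) If $(\dagger_m)$ holds for all $m$, then $z$ is persistent.

*Proof.* (a) Condition 2 can be read off the closed forms. For Condition 1, let $\hat A:=\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$ and $\hat z:=\left(\begin{smallmatrix}z\\1\end{smallmatrix}\right)$. Let $f$ be the monic polynomial of least degree with $f(\hat A)\hat z=0$. It has integer coefficients, as it divides the characteristic polynomial of $\hat A$.

If $f(0)=\pm1$, then all $\hat A^{-k}\hat z$ lie in $\mathbb Z[\hat A]\hat z$, so Condition 1 holds. Conversely, if Condition 1 holds, then the vectors $\hat A^k\hat z$ with $k\in\mathbb Z$ generate a lattice that $\hat A$ maps onto itself. The determinant of $\hat A$ on this lattice is $\pm f(0)$. Hence $f(0)=\pm1$.

(b) Iteration $0$ is bad for $z$. By (S3), there is a $D'$ such that all iterations with $|k|>D'$ are good. The integer vectors $a^{-N-D'}(z)$ witness isolated failures with constant $2D'$.

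(c) Condition 1 is immediate. So every $u_i^z$ is an integer sequence that is bounded from below by $-D$. If it is constant, then it is positive. Otherwise, it is unbounded at both ends by (S1), so it has the same dominant terms as the non-negative sequence $u_i^z+D$. By (S3), all $u_i^z$ are weakly positive at both ends. By Lemma 5, the non-constant ones are strongly positive at both ends. ∎

*Proof of Theorem 3.* After the steps of Sections 6.1 to 6.3, we test each element of the finite set $F(0,D)$ for persistence. If one is persistent, then we report isolated failures.

Otherwise, we search for an $m\ge\max(m_1,\ell)$ such that every $z\in F(0,D)$ violates $(\dagger_m)$. The search terminates by Lemma 8(c), since $(\dagger_m)$ gets stronger as $m$ grows. For this $m$ there is no $m$-gap, so we return it. ∎

This also completes the proof of Theorem 2.

## 7 Non-Linear Formulas

Theorem 2 raises the question whether a loop without finite width can be accelerated by a non-linear formula. This is impossible whenever the obstruction is already present in the homogeneous part.

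**Theorem 4 (Completeness for Tame Formulas).** If the homogeneous part of an affine loop $\mathcal T$ does not have finite width, then no tame formula is equivalent to $\mathcal T$. In particular, a homogeneous loop has an equivalent tame formula iff it has finite width.

*Proof.* Consider the open polyhedral cones
$$Q_n:=\{x\in\mathbb R^d\mid h_j(A^kx)>0\text{ for all }j\in J\text{ and }k\in[0,n)\}.$$
By Theorem 2, the homogeneous part has isolated failures, so all $Q_n$ are non-empty. Each $Q_n$ is defined by one of its inequations per facet, and the corresponding iterations form a test set. By Lemma 1(a), the number of facets of $Q_n$ is unbounded.

Assume that a tame formula is equivalent to $\mathcal T$. Substitute $a^n(x)$ for $x'$, and regard the coefficients of $a^n$ as further parameters. We obtain a formula $\Psi(x,p)$ and parameter values $p(n)$ such that $\Psi(x,p(n))$ holds for $x\in\mathbb Z^d$ iff all of $[0,n)$ is good for $x$. Define
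$$Y_p:=\{x\in\mathbb R^d\mid\Psi(tx,p)\text{ holds for all sufficiently large }t\in\mathbb R\}.$$

For fixed $x$ and $p$, the truth value of $\Psi(tx,p)$ is eventually constant by o-minimality. For rational $x$, we can determine it by letting $t$ range over the multiples of a common denominator. Thus $Y_{p(n)}$ contains every rational point of $Q_n$ and no rational point outside $\overline{Q_n}$.

So the definable sets $Q_n\setminus Y_{p(n)}$ and $Y_{p(n)}\setminus\overline{Q_n}$ have empty interior and are nowhere dense. Hence $\overline{Q_n}$ is the closure of the interior of $Y_{p(n)}$.

For any $p$, take the closure of the interior of $Y_p$, and consider its boundary points near which the boundary coincides with a hyperplane. These sets form a definable family. For $p=p(n)$, their connected components are the relative interiors of the facets of $\overline{Q_n}$. So the number of facets is bounded, which is a contradiction.

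The second claim follows with Theorem 1. ∎

For a single inequation, our criterion becomes a condition on the eigenvalues.

**Theorem 5 (Spectral Criterion).** Consider the loop $\textbf{while}\ h(x)>0\ \textbf{do}\ x\leftarrow Ax$, where $h\neq0$ is linear and $A$ is non-degenerate. Let $f$ be the monic polynomial of least degree with $h\circ f(A)=0$. The loop has finite width iff one of the following holds:

1. $f$ has no positive root.
2. $f$ has one or two positive roots, counted with multiplicity. If $\rho_1$ is the smallest and $\rho_2$ the largest of them, then no other root $\mu$ satisfies $\rho_1\le|\mu|\le\rho_2$.

*Proof.* As in Section 6.1, we may assume that the loop is normal. The sequences $k\mapsto h(A^kx)$ for real $x$ are exactly the real solutions of the recurrence with characteristic polynomial $f$.

By Lemma 6(a), the loop is not pointed iff $f$ has no positive root. In this case, all runs have bounded length, so the width is finite.

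A pointed loop has finite width iff it is regular, by Lemma 2 and by Lemma 4 with $K=J$. By Lemma 6(b), it is regular iff every non-zero solution $u$ that is weakly positive at both ends satisfies $u(0)>0$.

Under Condition 2, such a solution has no term with $|\lambda|\notin[\rho_1,\rho_2]$. So it is $\alpha\rho_1^k+\beta\rho_2^k$ with $\alpha,\beta\geq0$, or it is $(\alpha+\beta k)\rho_1^k$ with $\beta=0$ and $\alpha>0$. Hence $u(0)>0$.

If $f$ has a positive root but violates Condition 2, then one of the following solutions exists. Each of them is non-zero, weakly positive at both ends, and zero at $k=0$.

- For a triple positive root $\rho$, take $k^2\rho^k$.
- For a double positive root $\rho$ and a positive root $\tau\neq\rho$, take $\tau^k-(1+\operatorname{sgn}(\tau-\rho)\,k)\rho^k$.
- For positive roots $\rho<\rho'<\rho''$, take $\rho^k-2\rho'^k+\rho''^k$.
- For a root $\mu\notin\mathbb R_{>0}$ with $\rho_1\le|\mu|\le\rho_2$, take $\rho_1^k+\rho_2^k-2\operatorname{Re}(\mu^k)$. ∎

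**Example 3.** Frohn and Fuhs ask whether their approach handles all affine loops with conjunctive guards and at most quadratic closed forms. For exact acceleration, the answer is negative, whichever techniques with tame results are added. The loop
$$\textbf{while}\ x_1>0\ \textbf{do}\ (x_1,x_2,x_3)\leftarrow(x_1+x_2,\,x_2+x_3,\,x_3)$$
has a quadratic closed form and $f=(X-1)^3$. By Theorems 4 and 5, it has no equivalent tame formula.

The same polynomial arises for the homogeneous part of
$$\textbf{while}\ x_3>0\ \textbf{do}\ (x_1,x_2,x_3)\leftarrow(x_1+1,\,x_2-x_1,\,x_3+x_2),$$
a benchmark for which [FF22] reports a failure. So this loop has no equivalent tame formula either.

Finally, we show that two natural extensions of Theorem 2 are false.

**Example 4.** "State-linear" cannot be replaced by "tame" for all affine loops. Consider the following loop from [FF22]:
$$\textbf{while}\ x_1>0\ \textbf{do}\ (x_1,x_2)\leftarrow(x_1+x_2,\,x_2+1).$$
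Here $u(k)=x_1+kx_2+k(k-1)/2$, and the orbit of $(0,0)$ yields isolated failures. However, $u$ is convex and minimal at $k=-x_2$. So all of $[0,n)$ is good iff
$$u(0)>0\ \land\ u(n-1)>0\ \land\ \big(0\le-x_2<n\implies2x_1>x_2^2-x_2\big).$$

**Example 5.** The guard has to be conjunctive. The loop $\textbf{while}\ x\ne0\ \textbf{do}\ x\leftarrow x-1$ has isolated failures, but it is equivalent to the state-linear formula $x'=x-n\land(x<0\lor x\ge n)$.

## 8 Related Work

### 8.1 Related Work on Acceleration

The closest work is [FF22], which builds on the monotonicity-based techniques of [KLW15, FG19]. Checking the first and the last iteration is the idea behind its technique for eventual decrease, and Theorem 1 generalizes the resulting formula. The new part is that this shape of formula is complete and that its existence is decidable.

Another line of work constructs Presburger formulas for iterated transformations or characterizes when they exist [FL02, Boi03, BIK10]. There, the formula is linear in $n$ as well, which excludes polynomial and exponential growth. State-linear formulas allow such growth, but they do not have divisibility constraints on the program variables.

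Lemma 1 is a lower bound on the number of inequations needed to describe a set of integer points, in the spirit of relaxation complexity [KW15]. Dai and Xia [DX12] showed that the non-terminating inputs of a homogeneous loop need not form a semi-algebraic set. O-minimality has been used for invariants of linear loops in [ACOW22].

### 8.2 Related Work on Linear Recurrences and Polyhedra

Arguments with dominant terms, such as (S3), and the elimination of roots of unity are standard in termination analysis [Tiw04, Bra06, HOW19]. Lemma 4 is a version of the classical maximum principle for random walks. The proof of Lemma 5 follows the usual Perron–Frobenius argument for peripheral eigenvalues.

Loops with constant runtime have finite width. Frohn et al. [FGGL26] decide constant runtime over $\mathbb R$ and $\mathbb Q$ for real eigenvalues, and over $\mathbb Z$ for eigenvalues in $\{-1,0,1\}$. They also use a bounded number of sample iterations. Genaim [Gen26] decides a different stabilization problem for affine loops, namely the existence of multiphase-linear ranking functions.

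The one-sided analogue of finite width, where the first window alone suffices, is called finite determination in control theory [GT91]. Spectral criteria for the corresponding recurrences with non-negative coefficients and polyhedral cones appear in [RR92, FB97, BF17]. Theorem 5 is a two-sided counterpart of these criteria.

## 9 Conclusion and Future Work

We extended the acceleration calculus of [FF22] by one technique and proved the converse of its correctness theorem for affine integer loops with conjunctive guards. An exact state-linear formula exists iff the guard only needs to be checked in two windows of fixed length, and this is decidable. For homogeneous loops, the same holds for all tame formulas.

Our results leave a gap for inhomogeneous loops that lack finite width although their homogeneous part has it. Example 4 shows that some of them have equivalent tame formulas, and we do not know how to decide which ones do. Disjunctive guards also need a different criterion. Finally, we have neither implemented the algorithm nor bounded its complexity.

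## References

- [ACOW22] S. Almagor, D. Chistikov, J. Ouaknine, J. Worrell. O-minimal invariants for discrete-time dynamical systems. *ACM Trans. Comput. Log.* 23, 2022.
- [BF17] L. Benvenuti, L. Farina. Revisiting the linear recursions with nonnegative coefficients problem. *Linear Algebra Appl.*, 2017.
- [BIK10] M. Bozga, R. Iosif, F. Konečný. Fast acceleration of ultimately periodic relations. *CAV*, 2010.
- [Boi03] B. Boigelot. On iterating linear transformations over recognizable sets of integers. *Theor. Comput. Sci.* 309, 2003.
- [Bra06] M. Braverman. Termination of integer linear programs. *CAV*, 2006.
- [Doi73] J.-P. Doignon. Convexity in cristallographical lattices. *J. Geom.* 3, 1973.
- [DX12] L. Dai, B. Xia. Non-termination sets of simple linear loops. arXiv:1206.0232, 2012.
- [EPSW03] G. Everest, A. van der Poorten, I. Shparlinski, T. Ward. *Recurrence Sequences*. AMS, 2003.
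- [FB97] L. Farina, L. Benvenuti. Polyhedral reachable set with positive controls. *Math. Control Signals Systems* 10, 1997.
- [FF22] F. Frohn, C. Fuhs. A calculus for modular loop acceleration and non-termination proofs. *Int. J. Softw. Tools Technol. Transf.* 24, 2022. arXiv:2111.13952.
- [FG19] F. Frohn, J. Giesl. Proving non-termination via loop acceleration. *FMCAD*, 2019.
- [FG26] F. Frohn, J. Giesl. Accelerating loops with arrays. arXiv:2605.19499, 2026.
- [FGGL26] F. Frohn, J. Giesl, P. Giesl, N. Lommen. On deciding constant runtime of linear loops. arXiv:2601.08492, 2026.
- [FL02] A. Finkel, J. Leroux. How to compose Presburger-accelerations: Applications to broadcast protocols. *FSTTCS*, 2002.
- [Gen26] S. Genaim. Deciding the existence of multiphase-linear ranking functions for affine loops. arXiv:2612.22710, 2026.
- [GT91] E. G. Gilbert, K. T. Tan. Linear systems with state and control constraints: The theory and application of maximal output admissible sets. *IEEE Trans. Autom. Control* 36, 1991.
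- [HOW19] M. Hosseini, J. Ouaknine, J. Worrell. Termination of linear loops over the integers. *ICALP*, 2019.
- [KLW15] D. Kroening, M. Lewis, G. Weissenbacher. Under-approximating loops in C programs for fast counterexample detection. *Formal Methods Syst. Des.* 47, 2015.
- [KW15] V. Kaibel, S. Weltge. Lower bounds on the sizes of integer programs without additional variables. *Math. Program.* 154, 2015.
- [RR92] M. Roitman, Z. Rubinstein. On linear recursions with nonnegative coefficients. *Linear Algebra Appl.* 167, 1992.
- [Tiw04] A. Tiwari. Termination of linear programs. *CAV*, 2004.
- [vdD98] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
- [Wil96] A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9, 1996.
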